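\documentclass[pra]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}
\title{\Large Remote information concentration for arbitrary encodings via a single GHZ state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remote information concentration (RIC) returns quantum information that has
been spread over distant parties to one receiver, using local operations,
classical communication, and an entangled channel. One
Greenberger-Horne-Zeilinger (GHZ) state is known to reverse $1\rightarrow N$
universal telecloning. We show that one GHZ state reverses every encoding. A
$D$-level state encoded by any isometry among $n$ senders, whose systems may
have any finite dimensions, can be concentrated exactly and deterministically
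via a GHZ state of rank at most $14(n+3)D^4\log_2D$. The cost is thus
logarithmic in the number of senders, whereas networks of entangled pairs can
need linearly many pairs. If a small error is allowed, the dependence on $n$
disappears: rank $K$ gives fidelity at least $K/(K+D-1)$, to be compared with
the upper bound $K/D$. We also reverse $L\rightarrow N$ optimal universal
telecloning exactly, for all $L$, $N$, and local dimensions, via a GHZ state
whose rank does not depend on $N$.
\end{abstract}

\maketitle

\section{Introduction}

An unknown quantum state has no perfect copies \cite{WZ,Dieks}. Approximate
copies can be made \cite{BH,Werner}, and telecloning delivers them to distant
sites through a shared entangled state \cite{MJPV,MPV,DC}. A cloner together
with its ancillas is an isometry, so the input survives in the joint state of
the output particles. Murao and Vedral \cite{MV} showed how to return it to a
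single remote particle by local operations and classical communication (LOCC)
and an entangled channel, and named this task remote information concentration
(RIC). Their scheme reverses $1\rightarrow2$ telecloning of a qubit via a
bound entangled state. Later schemes used a Greenberger-Horne-Zeilinger (GHZ)
state \cite{YFZ}, more clones \cite{AH,Hsu}, or $d$-level systems (qudits)
\cite{Wang11}. Wang, Tang, Xie, Zhang, and Kuang \cite{Wang13} reversed
$1\rightarrow N$ universal telecloning for all $N$ and $d$, and Zhang
\emph{et al.} \cite{Zhang} treated the same task independently. One of the
channels of Ref.~\cite{Wang13} is a single GHZ state of rank $d$, however
large $N$ is. That scheme depends on the symmetry of the cloning state under
generalized Pauli operators, and the reversal of $L\rightarrow N$ optimal
telecloning was left open there.

For encodings without symmetry, the main tool has been state merging. Its
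multiparty form is known for many copies \cite{HOW} and, with a nonzero error,
for one copy \cite{DH}. Yamasaki and Murao gave an exact protocol for two
parties \cite{YM1} and used it to concentrate an arbitrary encoding over a
tree network \cite{YM2}. Their protocol improves on teleportation when the
state has a nontrivial Koashi-Imoto decomposition. Savings are also known for
certain secret-sharing codes \cite{GS}. The general protocols consume separate
entangled pairs for the different senders. If these pairs are made from a GHZ
state, its rank is in general exponential in the number of senders.

In this paper, we give a RIC scheme that works for every encoding. It is exact
and deterministic, and its only channel is a GHZ state whose rank is linear in
the number of senders and independent of the sizes of their systems. We then
remove the dependence on the number of senders in three situations: when a
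small error is allowed, when a small probability of announced failure is
allowed, and, with neither error nor failure, when the encoding is the
$L\rightarrow N$ optimal cloner. The last result settles the case left open in
Ref.~\cite{Wang13}.

The scheme draws on several known ideas. We use the GHZ state as a secret key
in a classical protocol that is run coherently, as is done in entanglement
distillation \cite{SVW}. The true measurement record is hidden among decoys,
which resembles the convex-split method \cite{ADJ}. Decoys alone leak a little
information. The new step is to cancel this leak exactly, and for that we use
Lewis's change of density \cite{Lewis}, a recursion related to the randomized
Kaczmarz method \cite{SV}, and Carath\'eodory recombination \cite{LL}.

\section{RIC for arbitrary encodings}

\subsection{A brief review of cloning states and the RIC task}

The $L\rightarrow N$ optimal universal cloner \cite{Werner} acts on the
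symmetric subspace of $L$ qudits, of dimension $D=\binom{L+d-1}{L}$. With its
$N-L$ ancillas included, it is the isometry
\begin{equation}
\label{cloner}
V|\psi\rangle\propto(P_N\otimes I)\Big[|\psi\rangle\otimes
\Big(\sum_{i=0}^{d-1}|i\rangle|i\rangle\Big)^{\otimes(N-L)}\Big].
\end{equation}
The first particle of each pair is a clone, the second is an ancilla, and
$P_N$ projects the $N$ clones on their symmetric subspace. The $2N-L$
particles are held by different senders. Reference~\cite{Wang13} treats $L=1$.

We allow any isometry
$V:\mathbb{C}^D\rightarrow\mathcal{H}_1\otimes\cdots\otimes\mathcal{H}_n$,
with $D\geq2$ and finite-dimensional $\mathcal{H}_j$, and call it an
\emph{encoding}. Sender $j$ holds $\mathcal{H}_j$. The senders and a receiver,
Diana, know $V$ and share the GHZ state of rank $K$,
\begin{equation}
|G_K\rangle=\frac{1}{\sqrt K}\sum_{k=1}^{K}|k\rangle^{\otimes(n+1)}.
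\end{equation}
The task is to turn $V|\psi\rangle\otimes|G_K\rangle$ into $|\psi\rangle$ at
Diana's site by LOCC, for every unknown $|\psi\rangle$.

Fix an orthonormal basis $\{|x_j\rangle\}$ of each $\mathcal{H}_j$, and write
$x=(x_1,\ldots,x_n)$. For a prefix $v=(x_1,\ldots,x_j)$, let $\Pi_v$ project
on the span of the strings that begin with $v$, and put
\begin{equation}
E_v=V^\dagger\Pi_vV .
\end{equation}
For complete strings, $E_x$ has rank at most one and $\sum_xE_x=I$. Strings
with $E_x=0$ never occur, and we omit them from now on.

\subsection{A general scheme for RIC}

Our main result is the following.

\begin{theorem}
\label{exact}
Every encoding of a $D$-level system among $n$ senders can be concentrated
exactly and deterministically by finite-round LOCC via a GHZ state of rank
\begin{equation}
\label{mainbound}
K\leq14(n+3)D^4\log_2D .
\end{equation}
\end{theorem}

We call the index $k$ of the GHZ state a \emph{label}. For each record of
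outcomes, the unnormalized state in our scheme has the form
\begin{equation}
\label{form}
\sum_k|k\rangle^{\otimes(n+1)}\otimes\Gamma_k|\psi\rangle ,
\end{equation}
where $\Gamma_k$ maps $\mathbb{C}^D$ to the senders' systems and a work
register of Diana. The \emph{effect} of label $k$ is
$F_k=\Gamma_k^\dagger\Gamma_k$. With $F=\sum_kF_k$, the record has probability
$\langle\psi|F|\psi\rangle$. We drop positive scalar factors common to all
labels when they do not matter. A label is \emph{open at $v$ with weight $a$}
if $\Gamma_k=\sqrt a\,\Pi_vV$, with the work register blank. It is
\emph{closed} if $\Gamma_k=|x\rangle\otimes B_k$ for a string $x$, which may
depend on $k$, and a map $B_k$ into the work register. Initially all labels
are open at the empty prefix. Three operations are used repeatedly.

(a) \emph{Weighting.} Any initial weights $a_k\geq0$ can be arranged. Diana
measures with the Kraus operators
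$\sum_k(a_{k+l}/\sum_ia_i)^{1/2}|k\rangle\langle k|$, where $l=1,\ldots,K$ and
indices are taken modulo $K$. Everyone then shifts the labels by $l$.

(b) \emph{Announcing.} For any conditional distribution $P(z|k,x_j)$, sender
$j$ can measure with the Kraus operators
$\sum_{k,x_j}\sqrt{P(z|k,x_j)}\,|k,x_j\rangle\langle k,x_j|$ and announce $z$.
Hence the senders can run any classical public discussion in which each uses
$k$, her own symbol, and the earlier messages. The discussion multiplies the
component $(k,x)$ of Eq.~(\ref{form}) by the square root of the probability of
the record given $(k,x)$.

(c) \emph{Decoding.} Suppose all labels are closed. Each sender resets her
system to $|0\rangle$ by a unitary controlled on $k$, and measures her label
in the Fourier basis. After removing the resulting phases, Diana holds
$B|\psi\rangle$, where $B=\sum_k|k\rangle\otimes B_k$. Since $B^\dagger B=F$,
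the polar decomposition lets her convert this to $\sqrt F|\psi\rangle$.

It is therefore enough to close all labels in such a way that $F$ is a
multiple of $I$ for every record. We close labels by announcing one string for
each of them. In the branch with label $k$, the $k$th string is the true one
and the others are decoys. Let $q$ be a strictly positive probability
distribution on the strings, and let $q(v)$ be the probability of the prefix
$v$.

\begin{lemma}
\label{decoy}
Suppose that each label $k=1,\ldots,M$ is open at $v_k$ with weight $a_k$,
where $q(v_k)>0$, and that all other labels are closed. Let
$X=(X_1,\ldots,X_M)$ be independent strings, with $X_k$ distributed as $q$
conditioned on the prefix $v_k$. Let the functions $w_k(X)\geq0$ satisfy
\begin{equation}
\label{causal}
\Ex[w_k\,|\,X_1,\ldots,X_k]=1\quad(k\leq M),\qquad \Ex\,w_k=1\quad(k>M).
\end{equation}
Then the senders can announce a list $X$ after which all labels are closed and
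have the effects $\Pr(X)F'_k$, where
\begin{equation}
\label{neweffects}
F'_k=w_ka_kq(v_k)\frac{E_{X_k}}{q(X_k)}\quad(k\leq M),\qquad
F'_k=w_kF_k\quad(k>M).
\end{equation}
\end{lemma}

\emph{Proof.} The symbols of $X_1,X_2,\ldots,X_M$ are announced in order, the
$j$th symbol of each string by sender $j$. By Eq.~(\ref{causal}),
$P_k(X)=\Pr(X)w_k(X)$ is a probability distribution. Given the label $k$, the
senders announce their true symbols in the string $X_k$, if $k\leq M$. They
draw every other symbol from $P_k$, conditioned on all symbols announced so
far. For $k>M$, the record $X$ thus has probability $P_k(X)$. For $k\leq M$,
Eq.~(\ref{causal}) says that $(X_1,\ldots,X_k)$ has the same distribution
under $P_k$ as under $\Pr$. The conditional probabilities of the symbols of
$X_k$, which are not drawn, therefore multiply to $q(X_k)/q(v_k)$. So the
record has probability $\delta_{x,X_k}P_k(X)q(v_k)/q(X_k)$ given $(k,x)$.
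Operation (b) gives the claim. $\square$

The multipliers $w_k$ are our means of cancelling the traceless part of $F$.
According to Eq.~(\ref{causal}), an open label can compensate for the strings
announced after its own, and a closed label can compensate for all strings.

To choose $q$, let $t_x=E_x-(\tr E_x)I/D$. These operators are nonzero and sum
to zero. Let $\mathcal{Y}$ be their real span, of dimension $m\leq D^2-1$.
There is an inner product $\langle\cdot,\cdot\rangle$ on $\mathcal{Y}$, with
norm $|\cdot|$, such that $q(x)=|t_x|$ is a probability distribution and the
unit vectors $u_x=t_x/q(x)$ satisfy (see Appendix A)
\begin{equation}
\label{lewis}
\sum_xq(x)u_x=0,\qquad\sum_xq(x)\langle u_x,y\rangle u_x=\frac{y}{m},\qquad
\|y\|\leq mD|y|\qquad(y\in\mathcal{Y}).
\end{equation}
Here $\|\cdot\|$ is the operator norm. We use this $q$ unless stated
otherwise, and fix an orthonormal basis $f_1,\ldots,f_m$ of $\mathcal{Y}$ for
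this inner product. The next lemma, proved in Appendix B, shows that $T$
additional labels can shrink a leak exponentially in $T$.

\begin{lemma}
\label{chain}
Let $X_1,\ldots,X_T$ be independent strings with distribution $q$. Let
$y_T\in\mathcal{Y}$ be a random vector independent of them, with $\Ex\,y_T=0$
and $\Ex|y_T|^2\leq s^2$, where $s>0$. Put $\eta=1/(2m+1)$ and
$s_k=s(1-\eta/m)^{(T-k)/2}$. For $k=T,\ldots,1$, define
\begin{equation}
\label{recursion}
w_k=1+\frac{|y_k|-\Ex|y_k|-\langle u_{X_k},y_k\rangle}{s_k},\qquad
y_{k-1}=y_k+\eta s_kw_ku_{X_k}.
\end{equation}
Then $w_k\geq0$, $\Ex[w_k|X_1,\ldots,X_k]=1$, $\Ex\,y_0=0$, and
$\Ex|y_0|\leq s\,e^{-T/(4D^4)}$.
\end{lemma}

The remaining leak $y_0$ is small on average but is not zero. To cancel it, we
prepare beforehand a reserve of closed labels whose effects point in every
direction of $\mathcal{Y}$. The reserve may be very light, but it must be
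there for every outcome. Put
\begin{equation}
\tau=\frac{1}{12}(D^2+1)^{-2n}.
\end{equation}
The following lemma is proved in Appendix C.

\begin{lemma}
\label{reserve}
Take $2D(nD^2+2m+1)$ labels that are open at the empty prefix, with equal
weights summing to $2D$. For every outcome, and up to a common factor, an LOCC
procedure replaces them by
\begin{itemize}
\item[(i)] $2m$ closed labels $(b,\pm)$, $b=1,\ldots,m$, with the effects
$\displaystyle\frac{\tau}{2m}\Big(I\pm\frac{f_b}{mD}\Big)$;
\item[(ii)] one further closed label;
\item[(iii)] remainder labels $l$, open at prefixes $v_l$ with weights $a_l$,
such that $\sum_la_lq(v_l)\leq2D$.
\end{itemize}
The effects in (i)--(iii) sum to $2D\,I$, and all other labels are unchanged.
\end{lemma}

We can now describe the scheme. Let $s=2D$ and
\begin{equation}
\label{T}
T=\left\lceil4D^4\ln\left[24D^6(D^2+1)^{2n}\right]\right\rceil .
\end{equation}
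(S1) By operation (a), the parties prepare the labels needed for
Lemma~\ref{reserve} and $T$ further labels $k=1,\ldots,T$ with weights
$\eta s_k$.
(S2) They carry out Lemma~\ref{reserve}.
(S3) They carry out Lemma~\ref{decoy}, with the labels $1,\ldots,T$ first and
the remainder labels after them, using the multipliers given below.
(S4) They decode by operation (c).

Fix the public record of (S2). In (S3), the remainder labels and the label
(ii) get the multiplier $1$. By Eq.~(\ref{neweffects}), the traceless part of
the total effect of the remainder labels changes by
\begin{equation}
y_T=\sum_la_lq(v_l)\left(u_{X_l}-\Ex\,u_{X_l}\right).
\end{equation}
The terms are independent with mean zero, so $\Ex\,y_T=0$ and
$\Ex|y_T|^2\leq\sum_l[a_lq(v_l)]^2\leq s^2$. The labels $1,\ldots,T$ get the
multipliers of Lemma~\ref{chain}. Their effects were multiples of $I$, and the
traceless part of their new total is $\sum_k\eta s_kw_ku_{X_k}=y_0-y_T$.
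Finally, the reserve labels get
\begin{equation}
w_{b,\pm}=1+C\left(|y_0|-\Ex|y_0|\mp\langle f_b,y_0\rangle\right),\qquad
C=\frac{m^2D}{\tau}.
\end{equation}
These have mean one. They are nonnegative, because
$|\langle f_b,y_0\rangle|\leq|y_0|$ and, by Eq.~(\ref{T}),
\begin{equation}
C\,\Ex|y_0|\leq24D^6(D^2+1)^{2n}e^{-T/(4D^4)}\leq1 .
\end{equation}
The total effect of the reserve was $\tau I$, and its new traceless part is
\begin{equation}
\frac{\tau}{2m^2D}\sum_{b=1}^m(w_{b,+}-w_{b,-})f_b=-y_0 .
\end{equation}
All multipliers satisfy Eq.~(\ref{causal}), and the three changes add up to
$y_T+(y_0-y_T)-y_0=0$. The total effect was a multiple of $I$ after (S2), so
it is a multiple of $I$ after (S3), for every record. Diana therefore obtains
exactly $|\psi\rangle$ in (S4).

It remains to count the labels. Since $24\leq D^{4.6}$ and
$D^2+1\leq D^{7/3}$ for $D\geq2$, we have $T\leq1+(13n+30)D^4\log_2D$. Also,
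$2D(nD^2+2m+1)\leq(n+2)D^4\log_2D-1$. The sum obeys Eq.~(\ref{mainbound}),
which proves Theorem~\ref{exact}.

\subsection{Channels that do not grow with the number of senders}

The number of senders enters Theorem~\ref{exact} only through the reserve.
Without the reserve we obtain the following. The fidelity is the overlap
$\langle\psi|\rho_{\rm out}|\psi\rangle$, where the input $|\psi\rangle$ may
include a reference system.

\begin{theorem}
\label{approx}
Consider any encoding of a $D$-level system among any number of senders.

(i) A GHZ state of rank $K$ allows RIC with fidelity at least $K/(K+D-1)$ for
every input. No LOCC protocol with this channel exceeds $K/D$ for an input
that is maximally entangled with the reference.

(ii) For $0<\delta<1$, a GHZ state of rank $1+\lceil4D^4\ln(D^3/\delta)\rceil$
allows exact RIC with probability at least $1-\delta$, and Diana knows whether
it has succeeded.
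\end{theorem}

\emph{Proof.} (i) Apply Lemma~\ref{decoy} to $|G_K\rangle$ with $a_k=1/K$,
$w_k=1$, and $q(x)=\tr E_x/D$, and decode. Diana's output is
$\Ex[\sqrt S|\psi\rangle\langle\psi|\sqrt S]$, where
$S=K^{-1}\sum_kE_{X_k}/q(X_k)$. The operators $E_{X_k}/q(X_k)$ are
independent, have mean $I$, and equal $D$ times a projector. Hence
\begin{equation}
\Ex\,S=I,\qquad\Ex\,S^2=\frac{K+D-1}{K}\,I .
\end{equation}
Let $\sigma$ be the reduced state of the input. The fidelity is
$\Ex(\tr\,\sigma\sqrt S)^2\geq(\Ex\,\tr\,\sigma\sqrt S)^2$. H\"older's
inequality for the positive functional $g\mapsto\Ex\,\tr\,\sigma g(S)$ gives
\begin{equation}
1=\Ex\,\tr\,\sigma S\leq(\Ex\,\tr\,\sigma\sqrt S)^{2/3}
(\Ex\,\tr\,\sigma S^2)^{1/3},
\end{equation}
and the lower bound follows. For the upper bound, the Schmidt number between
Diana and all other systems is initially $K$ and cannot grow under LOCC. A
state of Schmidt number at most $K$ has overlap at most $K/D$ with a maximally
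entangled state of rank $D$ \cite{TH}.

(ii) Put $T=\lceil4D^4\ln(D^3/\delta)\rceil$ and $s=1$. Give the labels
$k\leq T$ the weights $\eta s_k/A$ and the label $T+1$ the weight $1/A$, where
$A\geq1$ makes the weights sum to one. Apply Lemma~\ref{decoy} with
$w_{T+1}=1$ and with the multipliers of Lemma~\ref{chain} for
$y_T=u_{X_{T+1}}$. The total effect is $\Pr(X)S$, where
$S=\lambda(X)I+y_0/A$ for a scalar $\lambda(X)$. Since $\Ex\,S=I$, we have
$\Ex\,\lambda=1$. Let $\mu$ be the least eigenvalue of $S$. Diana decodes and,
if $\mu>0$, applies the filter $\sqrt\mu\,S^{-1/2}$. When it succeeds she
holds $|\psi\rangle$. By Eq.~(\ref{lewis}), the success probability is
$\Ex\,\mu\geq1-\Ex\|y_0\|\geq1-D^3e^{-T/(4D^4)}\geq1-\delta$. $\square$

By part (i), the number of GHZ qubits needed for fidelity $1-\varepsilon$ lies
between $\log_2[(1-\varepsilon)D]$ and $\lceil\log_2(D/\varepsilon)\rceil$,
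for every encoding. A leading term equal to the size of the source is familiar
from many-copy state merging \cite{HOW}. Here it holds for a single copy, with
no overhead per sender.

For cloning states, symmetry gives an exact scheme of fixed size. It uses
group operations controlled by an entangled state, a device also used for
nonlocal gates \cite{YGC}. Finite averages over the unitary group play a
similar role in the forward process \cite{DC,Zhang}.

\begin{theorem}
\label{cloning}
For all $d\geq2$ and $N\geq L\geq1$, the cloning state of Eq.~(\ref{cloner})
can be concentrated exactly and deterministically via a GHZ state of rank at
most $D^3$, where $D=\binom{L+d-1}{L}$. For qubits, rank
$(L+1)\lceil(L+1)/2\rceil$ suffices.
\end{theorem}

\emph{Proof.} Let $\pi(U)$ be the restriction of $U^{\otimes L}$ to the
symmetric subspace. Equation~(\ref{cloner}) implies
\begin{equation}
\label{cov}
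\left[U^{\otimes N}\otimes(U^*)^{\otimes(N-L)}\right]V=V\pi(U).
\end{equation}
Taking $U$ diagonal shows that each $E_x$ is proportional to a projector
$|\nu\rangle\langle\nu|$ of the occupation-number basis. Here $\nu_i$ is the
number of clones with the symbol $i$ minus the number of ancillas with that
symbol. Suppose that unitaries $U_k$ and probabilities $a_k$ satisfy
\begin{equation}
\label{design}
\sum_{k=1}^Ka_k\,\pi(U_k)^\dagger|\nu\rangle\langle\nu|\pi(U_k)=\frac ID
\qquad\text{for all }\nu .
\end{equation}
The parties prepare the weights $a_k$. Controlled on the label $k$, each
holder of a clone applies $U_k$ and each holder of an ancilla applies $U_k^*$.
All senders then measure their particles in the computational basis. For the
outcome $x$, all labels are closed, and by Eqs.~(\ref{cov}) and (\ref{design})
the total effect is $(\tr E_x)I/D$. Operation (c) completes the task.

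Since $\pi$ is irreducible, Schur's lemma gives Eq.~(\ref{design}) with the
sum replaced by the Haar average. The $D$ projectors sum to $I$ and each has
trace one, so Eq.~(\ref{design}) amounts to $(D-1)(D^2-1)$ real conditions. By
Carath\'eodory's theorem, $K\leq(D-1)(D^2-1)+1\leq D^3$ terms suffice.

For qubits, $\pi(U)^\dagger|\nu\rangle\langle\nu|\pi(U)$ is a spectral
projector of $\mathbf{r}\cdot\mathbf{J}$, where $\mathbf{J}$ is the spin $L/2$
and $\mathbf{r}$ is a unit vector determined by $U$. By Lagrange
interpolation, it is a polynomial of degree at most $L$ in $\mathbf{r}$. Any
positive quadrature rule of degree $L$ on the sphere therefore gives
Eq.~(\ref{design}). One such rule combines $L+1$ equally spaced azimuths with
$\lceil(L+1)/2\rceil$ Gauss-Legendre nodes for the cosine of the polar angle.
$\square$

We note two special cases. For $L=1$, the $d$ cyclic shifts with equal weights
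satisfy Eq.~(\ref{design}), and we recover the GHZ channel of rank $d$ of
Ref.~\cite{Wang13}. For $L=d=2$, the vertices of a regular tetrahedron form a
rule of degree two. Thus two qubit GHZ states reverse $2\rightarrow N$
telecloning of qubits for every $N$. One does not, because $D=3$.

\section{Discussion and conclusion}

A channel that serves all encodings must serve the one that gives the whole
input to a single sender, and RIC is then teleportation. Such a channel has
Schmidt number at least $D$ across every cut, and maximally entangled pairs
can be distilled from it. So the bound entangled channels of
Refs.~\cite{MV,AH,Wang13} have no counterpart that works for all encodings.
The channel of Theorem~\ref{exact} has
\begin{equation}
\log_2K\leq\log_2(n+3)+4\log_2D+\log_2\log_2D+4
\end{equation}
ebits across every cut.

This logarithmic growth cannot be achieved with the networks of entangled
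pairs used in Refs.~\cite{DH,YM2}, whatever the protocol. Let each sender have
a qutrit with basis $|0\rangle,|1\rangle,|e\rangle$, and encode a qubit as
\begin{equation}
\label{W}
V|\psi\rangle=\frac{1}{\sqrt n}\sum_{j=1}^n
|e\rangle^{\otimes(j-1)}|\psi\rangle|e\rangle^{\otimes(n-j)} .
\end{equation}
Any network of pure entangled pairs that allows exact deterministic RIC of
this state has at least $n/2$ pairs across some cut (see Appendix D). Its
Schmidt rank across that cut is at least $2^{n/2}$.

Some questions remain open. For exact RIC we have only the lower bound
$K\geq D$. We do not know whether the factor $n$ in Theorem~\ref{exact} is
necessary, or what the best power of $D$ is. We also do not know whether a
bound entangled channel can reverse $L\rightarrow N$ cloning for $L\geq2$. The
general scheme is interactive and uses $O(nK)$ classical messages, and we make
no claim that its measurements can be computed efficiently. In
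Theorem~\ref{cloning}, by contrast, the senders can act simultaneously once
the weights are prepared.

In conclusion, RIC via a single GHZ state needs no special structure in the
encoding. Every encoding can be reversed exactly with
$\log_2n+O(\log D)$ GHZ qubits, and with fidelity $1-\varepsilon$ with
$\lceil\log_2(D/\varepsilon)\rceil$ of them. Every optimal universal cloner
can be reversed exactly with a number that is independent of the number of
clones.

\appendix
\section{}
In this appendix, we prove Eq.~(\ref{lewis}) by the argument of Lewis
\cite{Lewis}. Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. The linear maps
$A$ on $\mathcal{Y}$ with $\sum_x\|At_x\|_2=1$ form a compact set, because the
$t_x$ span $\mathcal{Y}$. Choose one that maximizes $|\det A|$. It is
invertible, so $|y|=\|Ay\|_2$ is a Euclidean norm, and $\sum_xq(x)=1$.

Let $Z$ be a linear map on $\mathcal{Y}$ that is symmetric for the new inner
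product. Comparing $A$ with the normalized multiple of $A(1+\theta Z)$ shows
that
\begin{equation}
\ln\det(1+\theta Z)-m\ln\sum_x|t_x+\theta Zt_x|
\end{equation}
has a local maximum at $\theta=0$. Its derivative vanishes there, so
$\tr Z=m\sum_xq(x)\langle u_x,Zu_x\rangle$ for all such $Z$. This is the
second relation in Eq.~(\ref{lewis}). The first is $\sum_xt_x=0$. For the
third, write $y=m\sum_x\langle u_x,y\rangle t_x$ and use
$\sum_x\|t_x\|\leq\sum_x\tr E_x=D$.

\section{}
Here we prove Lemma~\ref{chain}. We show by downward induction that
$\Ex\,y_k=0$ and $\Ex|y_k|^2\leq s_k^2$, which holds for $k=T$ by assumption.
The vector $y_k$ depends only on $y_T$ and $X_{k+1},\ldots,X_T$, so it is
independent of $X_1,\ldots,X_k$. Together with $\Ex\,y_k=0$, this gives
$\Ex[w_k|X_1,\ldots,X_k]=1$. Put
\begin{equation}
\beta=s_k+|y_k|-\Ex|y_k| .
\end{equation}
Since $\Ex|y_k|\leq s_k$, we have $\beta\geq|y_k|$, and hence
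$s_kw_k=\beta-\langle u_{X_k},y_k\rangle\geq0$. Moreover,
$\Ex\,\beta^2=s_k^2+\mathrm{Var}\,|y_k|\leq2s_k^2$.

Now average $y_{k-1}=y_k+\eta(\beta-\langle u_{X_k},y_k\rangle)u_{X_k}$ over
$X_k$ with $y_k$ fixed. Equation~(\ref{lewis}) gives
\begin{equation}
\Ex[y_{k-1}|y_k]=\Big(1-\frac\eta m\Big)y_k,\qquad
\Ex\big[|y_{k-1}|^2\,\big|\,y_k\big]
=\Big(1-\frac{2\eta}{m}+\frac{\eta^2}{m}\Big)|y_k|^2+\eta^2\beta^2 .
\end{equation}
The coefficient of $|y_k|^2$ is positive. Thus $\Ex\,y_{k-1}=0$ and
\begin{equation}
\Ex|y_{k-1}|^2\leq\Big(1-\frac{2\eta}{m}+\frac{(2m+1)\eta^2}{m}\Big)s_k^2
=\Big(1-\frac\eta m\Big)s_k^2=s_{k-1}^2 .
\end{equation}
Finally, $m/\eta=m(2m+1)\leq2D^4$, so $\Ex|y_0|\leq s_0\leq s\,e^{-T/(4D^4)}$.

\section{}
This appendix proves Lemma~\ref{reserve}. Put $R=2m+1$ and
$\epsilon=(D^2+1)^{-n}$, so that $\tau=\epsilon^2/12$. Divide the labels into
$2D$ blocks of $nD^2+R$ labels. Each block has total weight one. We treat the
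blocks in turn, each with a unit vector $|\phi\rangle\in\mathbb{C}^D$ that is
specified later.

\emph{Closing part of a block.} We follow a group of labels, which is
initially the whole block. Suppose that the group has $M>D^2$ labels, all open
at a prefix $v$ of length $j-1$ with weight $a/M$. Let $c$ run over the
extensions of $v$ by one symbol that have $q(c)>0$. The conditions
\begin{equation}
\label{polytope}
\lambda_c\geq0,\qquad\sum_c\lambda_cE_c=E_v,\qquad\sum_c\lambda_cq(c)=q(v)
\end{equation}
define a bounded polytope that contains $(1,\ldots,1)$. There are $D^2+1$ real
equations, so a vertex has at most $D^2+1$ nonzero coordinates. Choose a
probability distribution $p$ on the vertices such that
$\sum_\lambda p(\lambda)\lambda_c=1$ for all $c$.

For a vertex $\lambda$, let $c^*$ maximize
$\lambda_c\langle\phi|E_c|\phi\rangle$ over its support. Put $M_{c^*}=M-D^2$,
and $M_c=1$ for the other $c$ in the support. An \emph{allocation} $\alpha$
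gives $M_c$ labels of the group to each $c$ in the support and leaves any
others unused. Let $N_\lambda$ be the number of allocations.

Sender $j$ announces a pair $(\lambda,\alpha)$. If the label $k$ is outside
the group, she does so with probability $p(\lambda)/N_\lambda$. If $k$ is in
the group and her symbol extends $v$ to $c$, the probability is
\begin{equation}
\frac{p(\lambda)}{N_\lambda}\,\frac{M\lambda_c}{M_c}
\end{equation}
when $\alpha$ gives $k$ to $c$, and zero otherwise. These probabilities sum to
$\sum_\lambda p(\lambda)\lambda_c=1$, because a fraction $M_c/M$ of the
allocations gives $k$ to $c$.

Drop the common factor $p(\lambda)/N_\lambda$. The labels outside the group
are unchanged and the unused labels vanish. A label given to $c$ is open at
$c$ with weight $a\lambda_c/M_c$. By Eq.~(\ref{polytope}), the total effect of
the block remains $I$, and the sum of $a_kq(v_k)$ over the block remains one.
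The labels given to $c^*$ form the new group, and the other surviving labels
of the old group become remainder labels. The choice of $c^*$ ensures that
\begin{equation}
a\lambda_{c^*}\langle\phi|E_{c^*}|\phi\rangle\geq
\frac{a\langle\phi|E_v|\phi\rangle}{D^2+1}.
\end{equation}
After the steps $j=1,\ldots,n$, the group consists of $R$ labels that are
closed at the same string with the same weight. Their total effect $g$ has
rank one and satisfies $g\leq I$ and $\langle\phi|g|\phi\rangle\geq\epsilon$.
The remainder labels of all blocks together satisfy condition (iii).

\emph{Covering all directions.} Let $g_h$ be the operator obtained from block
$h$. Put $G_0=\tau I$ and $G_h=G_{h-1}+g_h$. For block $h$, take
$|\phi\rangle$ to be an eigenvector of $G_{h-1}$ with the least eigenvalue.
Suppose that $G_{2D}$ had an eigenvalue at most $2\tau$. Then so would every
$G_{h-1}$, and
\begin{equation}
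\frac{\det G_h}{\det G_{h-1}}=1+\tr(G_{h-1}^{-1}g_h)\geq\frac{\epsilon}{2\tau}.
\end{equation}
This would give $\det G_{2D}\geq\tau^D(\epsilon/2\tau)^{2D}=3^D$. But
$\tr\,g_h\leq1$, so $\det G_{2D}\leq(\tr\,G_{2D}/D)^D\leq(2+\tau)^D<3^D$. The
contradiction shows that
\begin{equation}
G=\sum_{h=1}^{2D}g_h\geq\tau I .
\end{equation}

\emph{Forming the reserve.} Name the labels of the final groups $(h,r)$, with
$h=1,\ldots,2D$ and $r=1,\ldots,R$. Let $\Pi'$ project on all other labels.
On the labels $(h,r)$, the senders reset their systems to $|0\rangle$ by
controlled unitaries. Then
$\Gamma_{(h,r)}=|0\cdots0\rangle\langle\gamma_h|/\sqrt R$, where
$|\gamma_h\rangle\langle\gamma_h|=g_h$. Each sender measures her label with
the Kraus operators
\begin{equation}
\frac{1}{\sqrt{2D}}\Big(\sum_{h,r}e^{i\pi hl/D}|r\rangle\langle h,r|
+\Pi'\Big),\qquad l=1,\ldots,2D,
\end{equation}
where the $|r\rangle$ are new labels. Diana removes the phases and moves $h$
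from her label to her work register. Up to a common factor, the other labels
are unchanged, and each label $r$ is closed with the map $B/\sqrt R$, where
$B=\sum_h|h\rangle\langle\gamma_h|$ and $B^\dagger B=G$.

Let $H_1,\ldots,H_R$ be the $2m$ operators in (i) together with $G-\tau I$.
They sum to $G$, and they are positive because $\|f_b\|\leq mD$ and
$G\geq\tau I$. The operators
\begin{equation}
Q_r=BG^{-1}H_rG^{-1}B^\dagger+\frac1R\left(I-BG^{-1}B^\dagger\right)
\end{equation}
are positive, sum to $I$, and satisfy $B^\dagger Q_rB=H_r$. Diana measures
with the Kraus operators
\begin{equation}
\sum_r|r\rangle\langle r|\otimes\sqrt{Q_{r+l}}+\frac{1}{\sqrt R}\,\Pi'\otimes I,
\qquad l=1,\ldots,R,
\end{equation}
with indices modulo $R$. Label $r$ now has the effect $H_{r+l}/R$, and every
other effect is divided by $R$. After dropping this factor and renaming the
labels, we have (i) and (ii). The total effect is unchanged, which completes
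the proof.

\section{}
We finally prove the statement following Eq.~(\ref{W}). Join two parties by an
edge if they share an entangled pair. Let $\mathcal{S}$ be the set of senders
with no path to Diana, and put $t=|\mathcal{S}|/n$. We claim that $t\leq1/2$,
and may assume $t>0$.

The channel is a product across the cut between $\mathcal{S}$ and the other
parties. Hence the protocol, with the channel included, has Kraus operators of
the form $M_i=\langle\alpha_i|_{\mathcal{S}}\otimes B_i$, mapping the senders'
qutrits to Diana's output qubit. Exactness means that $M_iV=c_iI$, with
$\sum_i|c_i|^2=1$.

Let $V_1$ be the isometry obtained by keeping only the terms
$j\in\mathcal{S}$ in Eq.~(\ref{W}) and normalizing. Then
$V^\dagger V_1=\sqrt t\,I$. Since $V_1$ leaves all senders outside
$\mathcal{S}$ in the state $|e\rangle$, each $P_i=M_iV_1$ has rank at most
one, and so $|\tr P_i|^2\leq\tr P_i^\dagger P_i$. Completeness of the $M_i$
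gives $\sum_ic_i^*P_i=\sqrt t\,I$ and $\sum_iP_i^\dagger P_i=I$. By the
Cauchy-Schwarz inequality,
\begin{equation}
2\sqrt t=\Big|\sum_ic_i^*\,\tr P_i\Big|
\leq\Big(\sum_i\tr P_i^\dagger P_i\Big)^{1/2}=\sqrt2 .
\end{equation}
Thus $t\leq1/2$, and Diana's connected component contains at least $n/2$
senders. A spanning tree of this component has at least $n/2$ edges. A
two-coloring of the tree gives a cut that all of these edges cross.

\end{document}
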